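\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheoremstyle{named}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem{namedthm}{}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ap}{\mathrm{ap}}

\title{\scshape The converse envelope theorem\\ without uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that the envelope formula holds exactly when a first-order condition is met and the value function is continuous. The payoff from each action need only be differentiable or Lipschitz in the parameter. Nothing is assumed uniformly across actions, and the decision rule need not be measurable. The first-order condition is new and the integral is Khinchin's; examples show that neither Sinander's (2022) outer first-order condition nor Lebesgue's integral can serve at this level of generality. I also characterise the outer first-order condition under Sinander's assumptions, answering three questions of Liu (2026), and give an application to mechanism design.
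\end{abstract}

\section{Introduction}

Much of economic theory rests on the idea that an optimised payoff responds to a parameter as though the choice were held fixed. Let $f(x,t)$ be the payoff from action $x\in\X$ at parameter $t\in[0,1]$, let $X:[0,1]\to\X$ be a decision rule, and let $V_X(t):=f(X(t),t)$ be its value. The idea is expressed by the \emph{envelope formula}
\[
V_X(t)=V_X(0)+\int_0^t f_2(X(s),s)\,\dd s\quad\text{for every }t\in[0,1].
\]
Milgrom and Segal (2002) proved that optimal rules obey it, whatever the set $\X$. Sinander (2022) asked precisely which rules obey it. His answer was: those whose value is absolutely continuous and which satisfy an integrated, or `outer', first-order condition.

That answer has three limitations. First, like the theorem of Milgrom and Segal, it requires the functions $f(x,\cdot)$ to be differentiable with slopes that are controlled \emph{uniformly in $x$}. Second, absolute continuity of $V_X$ is a large part of what the envelope formula asserts, and it is imposed rather than derived. Third, the outer first-order condition may be undefined. Liu (2026) exhibits an optimal rule for which the relevant integrands are not measurable, so that the converse half of the theorem fails as stated. Liu restores the equivalence for Borel-measurable rules with continuous value, assuming that the functions $f(x,\cdot)$ are differentiable and share a Lipschitz constant.

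This paper gives an equivalence with none of these limitations. I assume only that each $f(x,\cdot)$, taken on its own, has a mild local property enjoyed by all differentiable functions and all Lipschitz functions. The main theorem reads:
\begin{quote}
A decision rule satisfies the envelope formula if and only if it satisfies the \emph{groupwise first-order condition} and its value is continuous.
\end{quote}
The existence a.e.\ of $f_2(X(t),t)$, and its integrability, belong to the conclusion. The integral is that of Khinchin, which agrees with Lebesgue's whenever the latter is finite.

Roughly, the groupwise first-order condition says that however types are distributed, almost all of them can be sorted into countably many groups within which mimicking has an arbitrarily small first-order effect on payoffs. It makes sense for every decision rule. When $f$ is differentiable in $t$, it is necessary for optimality. If $X$ is measurable as well, then it is just the textbook first-order condition, stated with an approximate derivative and imposed at almost every quantile of every type distribution.

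The theorem is sharp in several respects. Continuity of the value cannot be dropped. The Khinchin integral cannot be replaced by the Lebesgue or the Henstock--Kurzweil integral. The assumption on $f(x,\cdot)$ cannot be replaced by absolute continuity. Finally, one might have hoped to keep the outer first-order condition, but without a uniform bound it turns out to be neither necessary nor sufficient for the envelope formula. Under Sinander's own assumptions I characterise the outer condition completely, which settles three questions left open by Liu.

In \S\ref{sec:app}, I use the theorem to show that a mechanism with an increasing allocation is incentive-compatible exactly if it satisfies the envelope formula. Outcomes may lie in any partially ordered set, and preferences need not be quasi-linear. I also obtain payoff equivalence with no bound on the type derivative.

\subsection{Related literature}

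The closest papers are Sinander (2022) and Liu (2026). From the former I take the question, as well as the strategy of proving an identity that links the gain from mimicking to the error in the envelope formula. Carbajal and Ely (2013) study what survives of the formula for incentive-compatible mechanisms when payoffs are not differentiable.

The tools come from the classical theory of generalised absolute continuity (Saks, 1937). Godefroy (1998) proves mean-value inequalities for everywhere subdifferentiable functions. Optimal values are such functions, so Corollary~\ref{cor:MS} below is close in spirit to that work. My relabelling lemma describes generalised absolute continuity through monotone changes of variable. It is related to the results of Tolstov (1961) and Fleissner and Foran (1978) on differentiability after \emph{some} change of variable, and to the characterisations of Ene (1998) and Thomson (2016) by null sets and by variational measures. Its chain-rule half adapts an argument of Serrin and Varberg (1969).

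\section{Setting and background}\label{sec:setting}

This section describes the model and recalls what is known about the outer first-order condition.

\begin{namedthm}[Notation.]
`Null' and `a.e.' refer to Lebesgue measure $\lambda$. `Increasing' is meant weakly, derivatives are finite, and $f_i$ is the derivative of $f$ in its $i$th argument. I write $z^+:=\max\{z,0\}$ and $z^-:=(-z)^+$. A measurable function $\phi$ has \emph{approximate derivative} $\phi'_\ap(t)=a$ iff for every $\eps>0$, the set $\{s:|\phi(s)-\phi(t)-a(s-t)|\le\eps|s-t|\}$ has density one at $t$. The standard results that I use are stated in appendix~\ref{app:background}.
\end{namedthm}

\subsection{Setting}

The primitives are a set $\X$ of actions and a payoff $f:\X\times[0,1]\to\R$, whose second argument is called the \emph{type}. Any map $X:[0,1]\to\X$ is a \emph{decision rule}. It is \emph{optimal} iff $V_X(t)\ge f(x,t)$ for all $x$ and $t$.

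\begin{definition}
A function $\phi:[0,1]\to\R$ is \emph{asymptotically Lipschitz} at $t$ iff there is an $L\ge0$ such that
\[
|\phi(s)-\phi(s')|\le L|s-s'|+o\bigl(|s-t|+|s'-t|\bigr)\quad\text{as }s,s'\to t.
\]
\end{definition}

This holds if $\phi$ is differentiable at $t$, or has one-sided derivatives at $t$, or is Lipschitz near $t$. Taking $s'=t$ shows that it implies $\phi(s)-\phi(t)=O(|s-t|)$.

\begin{namedthm}[Standing assumption.]
For each $x\in\X$, the function $f(x,\cdot)$ is continuous on $[0,1]$ and asymptotically Lipschitz at every $t\in(0,1)$.
\end{namedthm}

Both the constant and the error term may depend on $x$ and $t$ in any way. I call $f$ \emph{type-differentiable} iff each $f(x,\cdot)$ is continuous on $[0,1]$ and differentiable on $(0,1)$. Every such $f$ satisfies the standing assumption.

A derivative need not be Lebesgue-integrable, so a wider integral is needed even if there is only one action. A function $\phi:[0,1]\to\R$ is \emph{absolutely continuous on a set} $E$ iff the usual definition is met for intervals with endpoints in $E$; bounded variation on $E$ is defined likewise. It is \emph{generalised absolutely continuous} (ACG) iff it is continuous and $[0,1]$ is a countable union of sets on each of which it is absolutely continuous. An a.e.-defined function $\psi$ is \emph{Khinchin-integrable} iff $\psi=\phi'_\ap$ a.e.\ for some ACG function $\phi$, and then $\int_r^t\psi:=\phi(t)-\phi(r)$. This integral, also called the wide Denjoy integral, is well-defined and extends Lebesgue's.

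\begin{definition}
A decision rule $X$ satisfies the \emph{envelope formula} iff $f_2(X(t),t)$ exists for a.e.\ $t$, is Khinchin-integrable, and
\[
V_X(t)=V_X(0)+\int_0^t f_2(X(s),s)\,\dd s\quad\text{for every }t\in[0,1].
\]
It satisfies the \emph{Lebesgue envelope formula} iff in addition the integrand is Lebesgue-integrable.
\end{definition}

In other words, the envelope formula says that $V_X$ is ACG, with $(V_X)'_\ap(t)=f_2(X(t),t)$ a.e.

\subsection{The outer first-order condition}

Sinander's \emph{basic assumptions} are that $f$ is type-differentiable and that the functions
\[
D_m(t):=\sup_{x\in\X}\left|\frac{f(x,t+m)-f(x,t)}{m}\right|,\qquad m>0,
\]
set to zero where $t+m>1$, are uniformly integrable. His \emph{outer first-order condition} requires, for all $r<t$ in $(0,1)$, that the Lebesgue integral
\[
\int_r^t f(X(s+m),s)\,\dd s
\]
exist and be finite for $m$ in a neighbourhood of zero, and have derivative zero at $m=0$. Say that $X$ is \emph{shift-measurable} iff for all $r<t$ in $(0,1)$, this integrand is measurable on $[r,t]$ for $m$ in a neighbourhood of zero. The following result, proved in appendix~\ref{app:outer}, gives the exact content of the outer condition.

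\begin{proposition}\label{prop:outer}
Under the basic assumptions, a decision rule $X$ satisfies the outer first-order condition iff it is shift-measurable, $s\mapsto f_2(X(s),s)$ is Lebesgue-integrable, and for some $c\in\R$,
\[
V_X(t)=c+\int_0^t f_2(X(s),s)\,\dd s\quad\text{for a.e.\ }t\in[0,1].
\]
Hence a shift-measurable $X$ satisfies the Lebesgue envelope formula iff it satisfies the outer first-order condition and $V_X$ is continuous.
\end{proposition}

Liu (2026, Corollary 4) proves this equivalence for continuous $V_X$ when the functions $f(X(r),\cdot)$ share a Lipschitz constant and depend Borel-measurably on $r$. Liu (\S3) asks whether it extends to the full basic assumptions, whether integrability of the shifted payoffs is a sufficient repair, and whether measurability of $r\mapsto f(X(r),\cdot)$ is necessary. Proposition~\ref{prop:outer} answers yes to the first two questions. The answer to the third is no.\footnote{Modify Liu's example as follows. Let $\X=[0,1]\times\{0,1\}$, $f((u,c),t)=-c\,[(|t-u|-1/4)^+]^2$ and $X(t)=(t,\mathbf 1_A(t))$, where $A\subseteq[1/3,2/3]$ is not Lebesgue-measurable. Then $f_2$ is bounded and $f(X(s+m),s)=0$ for $|m|\le1/4$, so the outer condition and the envelope formula both hold. But $r\mapsto f(X(r),0)=-\mathbf 1_A(r)(r-1/4)^2$ is not measurable.}

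The outer condition cannot do without a uniform bound, however:

\begin{proposition}\label{prop:fail}
Let $\X=[0,1]$ and $X(t)=t$. There are Borel-measurable payoffs $f$, with every $f(x,\cdot)$ infinitely differentiable and with $V_X=0$, of each of the following kinds:
\begin{enumerate}
\item $f$ is jointly continuous, $X$ is optimal and the Lebesgue envelope formula holds, but the outer first-order condition fails.
\item The outer first-order condition holds, but the envelope formula fails.
\end{enumerate}
\end{proposition}

The constructions are in appendix~\ref{app:fail}.

\section{Main theorem}\label{sec:main}

I now formulate a first-order condition that needs neither measurability nor a uniform bound, and show that it characterises the envelope formula.

\subsection{The groupwise first-order condition}

Fix a decision rule $X$. The gain to type $t$ from mimicking type $r$ is
\[
G(r,t):=f(X(r),t)-f(X(t),t).
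\]
The textbook first-order condition asks that $G(r,t)=o(|r-t|)$ as $r\to t$, for a.e.\ $t$. I make two changes to it. The first is to compare a type only with the members of its own group.

\begin{definition}
A function $\Gamma:[0,1]^2\to\R$ is \emph{negligible on} $Q\subseteq[0,1]$ iff for every $\eps>0$, there are countably many subsets of $[0,1]$ (`groups') that cover $Q$ up to a null set, such that
\[
|\Gamma(p,q)|\le\eps|p-q|\quad\text{whenever $p\ne q$ belong to the same group.}
\]
It is \emph{negligible} iff it is negligible on $[0,1]$.
\end{definition}

Neither $\Gamma$ nor the groups have to be measurable.

The second change addresses the fact that an `a.e.' condition overlooks null sets of types, on which a continuous value may do all of its moving. A set that is null under one distribution of types can have positive probability under another, so I consider them all. Call any increasing map $\tau:[0,1]\to[0,1]$ a \emph{labelling}. One may think of $\tau(q)$ as the $q$th quantile of a type distribution. Write $G_\tau(p,q):=G(\tau(p),\tau(q))$.

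\begin{definition}
A decision rule $X$ satisfies the \emph{groupwise first-order condition} iff $G_\tau$ is negligible for every labelling $\tau$.
\end{definition}

In well-behaved cases, negligibility means that a familiar derivative vanishes:

\begin{namedthm}[Housekeeping lemma.]
Fix a labelling $\tau$, and let $u_q(p):=f(X(\tau(p)),\tau(q))$.
\begin{enumerate}
\item If $u_q'(q)$ exists for a.e.\ $q$, then $G_\tau$ is negligible iff $u_q'(q)=0$ for a.e.\ $q$.
\item If $f$ is type-differentiable and $r\mapsto f(X(r),t)$ is Borel-measurable for each $t$, then $G_\tau$ is negligible iff $(u_q)'_\ap(q)=0$ for a.e.\ $q$.
\end{enumerate}
\end{namedthm}

Like any first-order condition worth the name, the groupwise one follows from optimality in the absence of kinks:\footnote{The proviso is needed. If $\X=[0,1]$ and $f(x,t)=-|x-t|$, then the optimal rule $X(t)=t$ satisfies neither the groupwise first-order condition nor the envelope formula.}

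\begin{namedthm}[Necessity lemma.]
Under the standing assumption, suppose that $f_2(X(t),t)$ exists for a.e.\ $t$. If $X$ is optimal, or merely has $G(r,t)^+=o(|r-t|)$ as $r\to t$ for every $t\in(0,1)$, then it satisfies the groupwise first-order condition.
\end{namedthm}

Both lemmata are proved in appendix~\ref{app:necessity}.

\subsection{Envelope theorem and converse}

\begin{namedthm}[Envelope theorem and converse.]
Under the standing assumption, the following are equivalent for any decision rule $X$:
\begin{enumerate}
\item $X$ satisfies the groupwise first-order condition, and $V_X$ is continuous.
\item $X$ satisfies the envelope formula.
\end{enumerate}
\end{namedthm}

Since $f(X(t),\cdot)$ is continuous, $V_X$ is continuous at $t$ iff $G(t,s)\to0$ as $s\to t$. So condition (1) concerns only the gains from mimicking nearby types.

For the Lebesgue integral, the theorem takes the following form.

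\begin{corollary}\label{cor:Leb}
Under the standing assumption, the following are equivalent:
\begin{enumerate}
\item $X$ satisfies the Lebesgue envelope formula.
\item $X$ satisfies the groupwise first-order condition, $V_X$ is continuous, and $t\mapsto f_2(X(t),t)$ is a.e.\ bounded on one side by a Lebesgue-integrable function.
\item $G$ is negligible, and $V_X$ is absolutely continuous.
\end{enumerate}
\end{corollary}

The equivalence of (1) and (3) has the same shape as Sinander's theorem: once absolute continuity is imposed, the identity labelling is the only one that need be checked.

The next corollary removes the integrable bound from the envelope formula of Milgrom and Segal (2002, Theorem 2).

\begin{corollary}\label{cor:MS}
If $f$ is type-differentiable, then an optimal rule $X$ satisfies the envelope formula iff $V_X$ is continuous. In particular, it does so if the family $\{f(x,\cdot)\}_{x\in\X}$ is equi-continuous, as when $\X$ is compact and $f$ is jointly continuous.
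\end{corollary}

The proof of the theorem uses three lemmata. Let $T$ be the set of $t\in(0,1)$ at which $f_2(X(t),t)$ exists. Let $g(t):=f_2(X(t),t)$ on $T$, and $g:=0$ elsewhere. For a labelling $\tau$, let
\[
Q_\tau:=\{q\in(0,1):\tau'(q)\text{ exists, and either }\tau'(q)=0\text{ or }\tau(q)\in T\}.
\]
Define the \emph{direct effect} by $d_\tau(q):=g(\tau(q))\tau'(q)$ on $Q_\tau$, and $d_\tau:=0$ elsewhere. The first lemma (appendix~\ref{app:identity}) is the counterpart of Sinander's lemma of the same name.

\begin{namedthm}[Identity lemma.]
Under the standing assumption, for every labelling $\tau$,
\begin{equation}\label{eq:I}\tag{$\mathcal I$}
G_\tau(p,q)=V_X(\tau(p))-V_X(\tau(q))-d_\tau(q)(p-q)+R_\tau(p,q),
\end{equation}
where $R_\tau$ is negligible on $Q_\tau$. If $V_X$ is Borel-measurable and $Q\subseteq Q_\tau$, then $G_\tau$ is negligible on $Q$ iff $(V_X\circ\tau)'_\ap=d_\tau$ a.e.\ on $Q$. If $T$ has full measure, then so does $Q_\tau$.
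\end{namedthm}

The second (appendix~\ref{app:relabel}) is what allows generalised absolute continuity to be derived from a first-order condition.

\begin{namedthm}[Relabelling lemma.]
A continuous $V:[0,1]\to\R$ is ACG iff for every labelling $\tau$,
\begin{equation}\label{eq:S}\tag{$\mathcal S$}
(V\circ\tau)'_\ap=0\quad\text{a.e.\ on }\{q\in(0,1):\tau'(q)=0\}.
\end{equation}
In that case, $(V\circ\tau)'_\ap=(v\circ\tau)\,\tau'$ a.e., for every labelling $\tau$ and every $v:[0,1]\to\R$ that equals $V'_\ap$ a.e.
\end{namedthm}

The third (appendix~\ref{app:identity}) supplies the type derivative.

\begin{namedthm}[Differentiability lemma.]
Under the standing assumption, if $G$ is negligible and $V_X$ is ACG, then $f_2(X(t),t)$ exists and equals $(V_X)'_\ap(t)$ for a.e.\ $t$.
\end{namedthm}

\begin{proof}[Proof of the envelope theorem and converse]
Assume (1), and take any labelling $\tau$. The set $\{q\in(0,1):\tau'(q)=0\}$ lies in $Q_\tau$, and $d_\tau$ vanishes on it. So $V_X$ satisfies \eqref{eq:S} by the identity lemma. The relabelling lemma now shows that $V_X$ is ACG, and the differentiability lemma yields (2).

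Assume (2). Then $V_X$ is ACG, hence continuous. Moreover, $T$ has full measure and $(V_X)'_\ap=g$ a.e. For any labelling $\tau$, the set $Q_\tau$ therefore has full measure, and $(V_X\circ\tau)'_\ap=d_\tau$ a.e.\ by the relabelling lemma. By the identity lemma, $G_\tau$ is negligible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Leb}]
The theorem shows that (1) implies (2) and (3). The differentiability lemma shows that (3) implies (1). Assume (2), with (say) $g\ge\ell$ a.e.\ for a Lebesgue-integrable $\ell$. By the theorem, the envelope formula holds. So $t\mapsto V_X(t)-\int_0^t\ell$ is ACG with approximate derivative $g-\ell\ge0$ a.e., and is thus increasing by \ref{F:ACG} in appendix~\ref{app:background}. The derivative of an increasing function is Lebesgue-integrable, so $g$ is too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MS}]
Combine the theorem with the necessity lemma. For the last claim, note that $|V_X(s)-V_X(t)|\le\sup_{x}|f(x,s)-f(x,t)|$ when $X$ is optimal.
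\end{proof}

\subsection{Sharpness}

Proposition~\ref{prop:fail} showed that the outer first-order condition cannot replace the groupwise one. Four examples account for the other features of the theorem.

\begin{example}[continuity is needed]
Let $\X=(0,1]$ and $f(x,t)=xt/(x^2+t^2)$, an example of a familiar kind (cf.\ Milgrom, 2004, ch.~3). Any rule with $X(t)=t$ for $t>0$ is optimal, and has $V_X(0)=0$ and $V_X=1/2$ on $(0,1]$. So no condition that follows from optimality can imply the envelope formula by itself.
\end{example}

\begin{example}[labellings are needed]
Let $\X=[0,1]$ and $f(x,t)=x$, and let $X$ be the Cantor function. Then $V_X$ is continuous, and $G$ is negligible: take the gaps of the Cantor set as groups. But the envelope formula fails.
\end{example}

\begin{example}[a wide integral is needed]
Form a Cantor set $K$ of measure $1/2$ by removing, at stage $n\ge1$, a concentric open interval of length $4^{-n}$ from each of the $2^{n-1}$ remaining intervals. Let $\X=\{0,1,2,\dots\}$ and $f(0,\cdot)=0$. For $n\ge1$, let $f(n,\cdot)$ be a smooth function into $[0,1/n]$ that vanishes outside the stage-$n$ gaps and equals $1/n$ at their midpoints. It is optimal to choose $n$ on the stage-$n$ gaps and $0$ on $K$. The value $V_X=\sum_nf(n,\cdot)$ is continuous, so the envelope formula holds by Corollary~\ref{cor:MS}.

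Now $V_X=0$ on $K$, while for every $n$, each point of $K$ is within $2^{-n}$ of a point where $V_X=1/n$. So $V_X$ is differentiable nowhere on $K$. Indefinite Lebesgue and Henstock--Kurzweil integrals are differentiable a.e.\ (Gordon, 1994), so the formula holds in neither of those senses.
\end{example}

\begin{example}[absolutely continuous payoffs are not enough]
Let $\X=[0,1]$, and let $\kappa$ be the Cantor function. For each $x$, let $\phi_x$ agree with $\kappa$ at $x$ and interpolate $\kappa$ linearly on a grid that accumulates only at $x$. Choose the grid so fine that $|\phi_x(t)-\kappa(t)|\le(t-x)^2$ for all $t$. Then $\phi_x$ is continuous, increasing and locally Lipschitz away from $x$, hence absolutely continuous.

Let $f(x,t)=\phi_x(t)-(t-x)^2$. The rule $X(t)=t$ is optimal, with continuous value $\kappa$. Since $|G(r,t)|\le2(r-t)^2$ and labellings are differentiable a.e., the groupwise first-order condition holds by Lemma~\ref{lem:calc}(b) in appendix~\ref{app:calc}. But $f_2(X(t),t)=0$ a.e., so the envelope formula fails.
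\end{example}

\section{Application to mechanism design}\label{sec:app}

The converse half of the theorem turns the envelope formula into a statement about local incentives. In this section, I show that this local statement is strong enough to deliver global incentive-compatibility. I then use the other half to obtain payoff equivalence.

\subsection{Environment and existing results}

Outcomes lie in a set $\Y$ with a partial order $\lesssim$. An agent of type $t\in[0,1]$ who receives outcome $y$ and pays $\pi\in\R$ earns $f(y,\pi,t)$. A \emph{mechanism} consists of an allocation $Y:[0,1]\to\Y$ and a payment schedule $\Pi:[0,1]\to\R$. It is thus a decision rule $X=(Y,\Pi)$, and it is \emph{incentive-compatible} iff $G\le0$.

For real outcomes, smooth single-crossing preferences and piecewise absolutely continuous increasing allocations, the envelope formula is known to imply incentive-compatibility (Milgrom, 2004, ch.~4). Sinander (2022) obtains this implication for continuous increasing allocations of abstract outcomes, assuming among other things that $f_3$ is bounded and that an `outer' Spence--Mirrlees condition holds. The existence of \emph{some} implementing payment schedule is a separate question, on which see N\"oldeke and Samuelson (2018) and Tian and Hu (2024).

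\subsection{The envelope formula characterises incentive-compatibility}

\begin{definition}
The payoff $f$ is \emph{regular} iff it is type-differentiable and there are constants $0<k\le K$ such that
\[
k(\pi'-\pi)\le f(y,\pi,t)-f(y,\pi',t)\le K(\pi'-\pi)\quad\text{for all $y$, $t$ and $\pi<\pi'$.}
\]
It is \emph{single-crossing} iff for all $y\lesssim y'$, all $\pi,\pi'$ and all $s<t$,
\[
f(y',\pi',s)\ge f(y,\pi,s)\quad\text{implies}\quad f(y',\pi',t)\ge f(y,\pi,t).
\]
\end{definition}

\begin{namedthm}[Characterisation theorem.]
If $f$ is regular and single-crossing and $Y$ is increasing, then $(Y,\Pi)$ is incentive-compatible iff it satisfies the envelope formula.
\end{namedthm}

The bounds on the marginal utility of money are an assumption that Sinander does not make. In exchange, $\Y$ is arbitrary, nothing need be continuous in $y$, the allocation may jump, $f_3$ may be unbounded, and single-crossing is ordinal.

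The proof is in appendix~\ref{app:char}. Its main step runs as follows. If some type's payoff fell as her report approached the truth, then we could label reports by the payoff that they give her. Single-crossing would make the mimicking gains non-negligible under that labelling, contrary to the converse envelope theorem.

\subsection{Payoff equivalence}

Now let types $\theta$ lie in a set $\Theta\subseteq\R^n$, any two points of which are joined by a Lipschitz path in $\Theta$. Let payoffs be $h(y,\theta)-\pi$, where each $h(y,\cdot)$ is differentiable on an open set containing $\Theta$. The payoff-equivalence arguments of Holmstr\"om (1979) and Milgrom and Segal (2002) bound the type derivative uniformly over outcomes. Equi-continuity is enough:

\begin{proposition}\label{prop:payoff}
If $\{h(y,\cdot)\}_{y\in\Y}$ is equi-continuous, then any two payment schedules that make the same allocation $Y:\Theta\to\Y$ incentive-compatible differ by a constant.
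\end{proposition}

See appendix~\ref{app:payoff} for the proof.

\appendix
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section*{Appendix to the theory (\S\ref{sec:setting} and \S\ref{sec:main})}

Throughout the appendices, I abbreviate $V_X$ to $V$.

\subsection{Mathematical background}\label{app:background}

Besides the a.e.\ differentiability of functions of bounded variation, Lebesgue's differentiation theorem and Vitali's convergence theorem, I use the facts below. Fact \ref{F:SV} is Theorem 1 of Serrin and Varberg (1969). The others may be found in Saks (1937, chs.~IV, VII and VIII) or Gordon (1994). Outer measure is denoted by $\lambda^*$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:dens} Any set $E\subseteq\R$, measurable or not, has \emph{outer density one} at a.e.\ $t\in E$, meaning that $\lambda^*(E\cap[t-\rho,t+\rho])/2\rho\to1$ as $\rho\downarrow0$.
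\item\label{F:SV} If $\phi$ is differentiable at each point of a set $Q$ and $\phi(Q)$ is null, then $\phi'=0$ a.e.\ on $Q$.
\item\label{F:image} If $\phi$ is Lipschitz and $\phi'=0$ a.e.\ on $Q$, then $\phi(Q)$ is null.
\item\label{F:BZ} (Banach--Zarecki.) A function on $[0,1]$ is absolutely continuous iff it is continuous, has bounded variation, and maps null sets to null sets.
\item\label{F:ACG} The ACG functions form a vector space. Each is approximately differentiable a.e., and is increasing if its approximate derivative is non-negative a.e.
\item\label{F:interp} Let $\phi:[0,1]\to\R$ be continuous. If $\phi$ is absolutely continuous (of bounded variation) on a set, then it is so on the closure of that set. For non-empty closed $P\subseteq[0,1]$, let $\phi_P$ be the continuous function that equals $\phi$ on $P$, is affine on the gaps of $P$, and is constant below $\min P$ and above $\max P$. Then $\phi$ is absolutely continuous (of bounded variation) on $P$ iff $\phi_P$ is so on $[0,1]$.
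\end{enumerate}

One consequence of \ref{F:dens} will be used repeatedly. If two measurable functions $\phi$ and $\psi$ agree on a measurable set $Q$, and $\psi$ is differentiable a.e., then $\phi'_\ap=\psi'$ a.e.\ on $Q$.

\subsection{Negligible functions}\label{app:calc}

The \emph{transpose} of $\Gamma:[0,1]^2\to\R$ is the map $(p,q)\mapsto\Gamma(q,p)$.

\begin{lemma}\label{lem:calc}
Let $Q\subseteq[0,1]$ and $w:[0,1]\to\R$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item The functions negligible on $Q$ form a vector space. If it contains $\Gamma$, then it contains the transpose of $\Gamma$ and every $\widetilde\Gamma$ with $|\widetilde\Gamma|\le|\Gamma|$.
\item If $\Gamma(p,q)=o(|p-q|)$ as $p\to q$ for a.e.\ $q\in Q$, then $\Gamma$ is negligible on $Q$.
\item $[w(p)-w(q)](p-q)$ is negligible.
\item If $\Gamma$ is negligible on $Q$, then for a.e.\ $q\in Q$, the set $\{p:|\Gamma(p,q)|\le\eps|p-q|\}$ has outer density one at $q$ for every $\eps>0$.
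\item For measurable $W:[0,1]\to\R$, the function $W(p)-W(q)-w(q)(p-q)$ is negligible on $Q$ iff $W'_\ap=w$ a.e.\ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a sum, use the pairwise intersections of the two collections of groups. The rest is immediate.

(b) Given $\eps$, let $Q_n$ be the set of $q\in Q$ such that $|\Gamma(p,q)|\le\eps|p-q|$ whenever $0<|p-q|\le1/n$. Take as groups the sets $Q_n\cap[(j-1)/n,j/n]$, for $1\le j\le n$.

(c) Take as groups the sets $\{q:j\eps\le w(q)<(j+1)\eps\}$, for integer $j$.

(d) Apply \ref{F:dens} to each of the countably many groups that arise for $\eps=1,1/2,1/3,\dots$.

(e) `Only if' follows from (d). For `if', I use a standard device from the theory of approximate differentiation (cf.\ Federer, 1969, \S3.1.8). Fix $\eps>0$, and let
\[
B_q:=\{z\in[0,1]:|W(z)-W(q)-w(q)(z-q)|>\eps|z-q|\}.
\]
For a.e.\ $q\in Q$, there is an integer $n(q)\ge1$ such that $\lambda(B_q\cap[q-\rho,q+\rho])<\rho/2$ whenever $0<\rho\le1/n(q)$. Group these points according to the three integers $n(q)$, $\lfloor n(q)q\rfloor$ and $\lfloor w(q)/\eps\rfloor$. If $p\ne q$ share a group, then each of $B_p$ and $B_q$ covers less than half of the interval between $p$ and $q$. So some $z$ in that interval lies in neither, and
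\[
|W(p)-W(q)-w(q)(p-q)|\le\eps|z-q|+\eps|p-z|+|w(p)-w(q)||p-z|\le2\eps|p-q|.\qedhere
\]
\end{proof}

\subsection{Proofs of the identity and differentiability lemmata}\label{app:identity}

\begin{proof}[Proof of the identity lemma]
Write $U(p,q):=f(X(\tau(p)),\tau(q))$. The remainder defined by \eqref{eq:I} is
\[
R_\tau(p,q)=\bigl[U(p,q)-U(p,p)-d_\tau(p)(q-p)\bigr]+[d_\tau(q)-d_\tau(p)](p-q).
\]
The second term is negligible by Lemma~\ref{lem:calc}(c). For the first, it suffices by Lemma~\ref{lem:calc}(a) and (b) to show that $U(p,\cdot)$ has derivative $d_\tau(p)$ at $p$, for a.e.\ $p\in Q_\tau$.

If $\tau(p)\in T$, this is the chain rule. Otherwise $\tau'(p)=0=d_\tau(p)$. If $\tau(p)\in(0,1)$, then the standing assumption gives
\[
U(p,q)-U(p,p)=O(|\tau(q)-\tau(p)|)=o(|q-p|)\quad\text{as }q\to p.
\]
And if $\tau(p)\in\{0,1\}$, then $\tau$ is constant near $p$, except for at most two values of $p$.

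The second claim follows from \eqref{eq:I} and Lemma~\ref{lem:calc}(a) and (e), since $V\circ\tau$ is Borel-measurable. For the third, suppose that $[0,1]\setminus T$ is null. Then \ref{F:SV} shows that $\tau'=0$ a.e.\ on $\tau^{-1}([0,1]\setminus T)$. As $\tau$ is differentiable a.e., $Q_\tau$ has full measure.
\end{proof}

\begin{proof}[Proof of the differentiability lemma]
Let $v:[0,1]\to\R$ equal $V'_\ap$ a.e., and define
\begin{align*}
\Gamma(s,t)&:=f(X(t),s)-f(X(t),t)-v(t)(s-t)\\
&\phantom{:}=G(t,s)+\bigl[V(s)-V(t)-v(t)(s-t)\bigr].
\end{align*}
This is negligible by Lemma~\ref{lem:calc}(a) and (e). So by Lemma~\ref{lem:calc}(d), for a.e.\ $t\in(0,1)$, the set $S_\eps:=\{s:|\Gamma(s,t)|\le\eps|s-t|\}$ has outer density one at $t$ for every $\eps\in(0,1)$.

Fix such a $t$. The function $\Gamma(\cdot,t)$ is asymptotically Lipschitz at $t$, say with constant $L$. For every $s\ne t$ close enough to $t$, outer density one provides an $s'\in S_\eps$ between $s$ and $t$ with $|s-s'|\le\eps|s-t|$. Hence
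\[
|\Gamma(s,t)|\le|\Gamma(s',t)|+L|s-s'|+o(|s-t|)\le(1+L)\eps|s-t|+o(|s-t|).
\]
Since $\eps$ was arbitrary, $\Gamma(s,t)=o(|s-t|)$. That is, $f_2(X(t),t)$ exists and equals $v(t)$.
\end{proof}

\subsection{Proof of the relabelling lemma}\label{app:relabel}

Step 1 establishes the chain rule for ACG functions, which implies \eqref{eq:S}. Steps 2--4 show that a continuous function satisfying \eqref{eq:S} for every labelling is ACG.

\emph{Step 1: the chain rule.} Let $V$ be ACG, let $v=V'_\ap$ a.e., and let $\tau$ be a labelling. By \ref{F:interp}, $[0,1]$ is a countable union of non-empty closed sets $P$ for which the interpolant $F:=V_P$ is absolutely continuous. It is enough to prove the formula a.e.\ on $Q:=\tau^{-1}(P)$, for each such $P$.

There is a null set $N$, containing $0$ and $1$, such that $F'(t)=v(t)$ for all $t\in P\setminus N$. The function $F\circ\tau$ has bounded variation and agrees with $V\circ\tau$ on the Borel set $Q$. So $(V\circ\tau)'_\ap=(F\circ\tau)'$ a.e.\ on $Q$. By the ordinary chain rule, $(F\circ\tau)'=(v\circ\tau)\tau'$ a.e.\ on $Q\setminus\tau^{-1}(N)$. On $\tau^{-1}(N)$, the functions $\tau$ and $F\circ\tau$ take values in $N$ and $F(N)$, and the latter set is null by \ref{F:BZ}. So by \ref{F:SV}, both $\tau'$ and $(F\circ\tau)'$ vanish a.e.\ there, and the formula holds once more.

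\emph{Step 2: bounded variation implies absolute continuity.} From now on, let $V$ be continuous and satisfy \eqref{eq:S} for every labelling. I claim that if $V$ has bounded variation on a non-empty closed set $P$, then it is absolutely continuous on $P$.

Let $F:=V_P$, let $J(t)$ be the variation of $F$ on $[0,t]$, and let $M:=1+J(1)$. The map $t\mapsto[t+J(t)]/M$ is an increasing homeomorphism of $[0,1]$. Its inverse $\tau$ is a labelling, and both $\tau$ and $F\circ\tau$ are $M$-Lipschitz.

Take a null Borel set $N\subseteq P$, and let $Q:=\tau^{-1}(N)$. By \ref{F:SV}, $\tau'=0$ a.e.\ on $Q$. Since $F\circ\tau=V\circ\tau$ on $Q$, it follows from \eqref{eq:S} that $(F\circ\tau)'=0$ a.e.\ on $Q$. So $F(N)=(F\circ\tau)(Q)$ is null by \ref{F:image}. As $F$ is affine on each of the countably many components of $[0,1]\setminus P$, it maps all null sets to null sets. The claim follows from \ref{F:BZ}.

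\emph{Step 3: a set on which the variation is everywhere unbounded.} Suppose toward a contradiction that $V$ is not ACG. Call a relatively open subset of $[0,1]$ \emph{good} iff it is a countable union of sets on which $V$ is absolutely continuous. The union $O$ of all good sets is good, being the union of countably many of them. So $P:=[0,1]\setminus O$ is closed and non-empty.

If an open interval $I$ meets $P$, then $V$ has unbounded variation on $P\cap I$. For otherwise, $V$ would be absolutely continuous on the closure of $P\cap I$ by \ref{F:interp} and Step 2. Then $I\cap[0,1]$ would be good, and so could not meet $P$.

\emph{Step 4: a labelling that violates \eqref{eq:S}.} A \emph{cell} is a pair $(A,I)$, where $A=[\alpha,\beta)\subseteq[0,1)$ is a non-empty interval of labels and $I$ is a bounded open interval that meets $P$. I first describe how to split a cell.

By Step 3, there is a finite increasing sequence in $P\cap I$ along which $V$ has variation at least $4$. Keep either its odd or its even steps, and discard those over which $V$ does not change. This yields points $a_1<b_1<\dots<a_n<b_n$ in $P\cap I$ such that
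\[
\delta_i:=|V(b_i)-V(a_i)|>0\quad\text{and}\quad\Delta:=\sum_{i=1}^n\delta_i\ge2.
\]
Cut $A$ into consecutive half-open intervals $A_1,B_1,\dots,A_n,B_n$ with
\[
\lambda(A_i)=\lambda(B_i)=\lambda(A)\,\delta_i/(2\Delta).
\]
Choose open intervals $I_i\ni a_i$ and $I_i'\ni b_i$ whose closures are pairwise disjoint and contained in $I$, and whose total length is at most $\lambda(I)/2$. Make them so small that $V$ is within $\delta_i/4$ of $V(a_i)$ on $\overline{I_i}\cap[0,1]$, and within $\delta_i/4$ of $V(b_i)$ on $\overline{I_i'}\cap[0,1]$. The \emph{children} of $(A,I)$ are the cells $(A_i,I_i)$ and $(B_i,I_i')$. Call $A_i$ and $B_i$ \emph{partners}.

Start from the cell $([0,1),(-1,2))$, and split repeatedly. In generation $k$, the label intervals partition $[0,1)$ and each has length at most $2^{-k}$. The corresponding open intervals have disjoint closures, lie in the same order, and have total length at most $3\cdot2^{-k}$. Each $q\in[0,1)$ thus determines a nested sequence of cells, and the closures of their open intervals shrink to a point of the closed set $P$. Call this point $\tau(q)$, and let $\tau(1):=1$. Then $\tau$ is increasing and has null range, so $\tau'=0$ a.e.\ by \ref{F:SV}.

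If $p$ and $q$ lie in partner intervals $A_i$ and $B_i$, then
\[
|V(\tau(p))-V(\tau(q))|\ge\delta_i/2\ge\lambda(A)\,\delta_i/\Delta=\lambda(A_i\cup B_i)\ge|p-q|.
\]
Now fix $q\in(0,1)$, and let $\rho_k$ be twice the length of its label interval in generation $k\ge1$. The partner of that interval occupies a quarter of $[q-\rho_k,q+\rho_k]$, and $\rho_k\to0$. So $V\circ\tau$ does not have approximate derivative zero at $q$. Since $q$ was arbitrary, this contradicts \eqref{eq:S}.\qed

\subsection{Proofs of the housekeeping and necessity lemmata}\label{app:necessity}

\begin{proof}[Proof of the housekeeping lemma]
Note that $G_\tau(p,q)=u_q(p)-u_q(q)$. Part (1) follows from Lemma~\ref{lem:calc}(b) and (d). In part (2), each $u_q$ is Borel-measurable, so `only if' follows from Lemma~\ref{lem:calc}(d).

For `if', observe that $f(X(r),t)$ is Borel-measurable in $r$ and continuous in $t$, hence jointly Borel-measurable. So $V$ is Borel-measurable, and by \eqref{eq:I}, so is each $R_\tau(\cdot,q)$. Since $Q_\tau$ has full measure and $R_\tau(q,q)=0$, Lemma~\ref{lem:calc}(d) shows that $R_\tau(\cdot,q)$ has approximate derivative zero at $q$, for a.e.\ $q$. If the same is true of $G_\tau(\cdot,q)$, then \eqref{eq:I} yields $(V\circ\tau)'_\ap=d_\tau$ a.e. So $G_\tau$ is negligible by the identity lemma.
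\end{proof}

\begin{proof}[Proof of the necessity lemma]
Fix a labelling $\tau$. The set $Q_\tau$ has full measure. Adding \eqref{eq:I} to its transpose gives
\[
\Sigma(p,q):=G_\tau(p,q)+G_\tau(q,p)=[d_\tau(p)-d_\tau(q)](p-q)+R_\tau(p,q)+R_\tau(q,p),
\]
which is negligible by Lemma~\ref{lem:calc}(a) and (c).

For a.e.\ $q$, either $\tau$ is constant near $q$, or else $\tau(q)\in(0,1)$ and $\tau$ is differentiable at $q$. In both cases, $G_\tau^+(p,q)=o(|p-q|)$ as $p\to q$. So $G_\tau^+$ is negligible by Lemma~\ref{lem:calc}(b). Finally,
\[
0\le G_\tau^-(p,q)\le G_\tau^+(p,q)+G_\tau^+(q,p)-\Sigma(p,q),
\]
so $G_\tau^-$ is negligible, and hence so is $G_\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:outer}}\label{app:outer}

The argument uses the same change of variable as Sinander (2022) and Liu (2026). Each side of the claimed equivalence implies that $X$ is shift-measurable and that $V$ is Lebesgue-integrable on compact subintervals of $(0,1)$. So assume both of these things. For $m\ne0$, let
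\[
\psi_m(s):=\frac{V(s)-f(X(s),s-m)}{m}.
\]
Then $\psi_m\to g$ pointwise on $(0,1)$ as $m\to0$. Furthermore, $|\psi_m(s)|$ is at most $D_m(s-m)$ if $m>0$, and at most $D_{-m}(s)$ if $m<0$.

Let $I\subseteq(0,1)$ be a compact interval. Shift-measurability, applied to a slightly larger interval, shows that $\psi_m$ is measurable on $I$ for all small $m\ne0$. So $g$ is measurable on $I$, and $\int_I|\psi_m-g|\to0$ by Vitali's theorem. Moreover $|g|\le\liminf_nD_{1/n}$ on $(0,1)$, and $\sup_m\int_0^1D_m<\infty$ by uniform integrability. So $g$ is Lebesgue-integrable on $[0,1]$ by Fatou's lemma.

Fix $r<t$ in $(0,1)$. For small $m\ne0$, the function $f(X(s+m),s)=V(s+m)-m\psi_m(s+m)$ is integrable over $s\in[r,t]$, and
\[
\frac1m\int_r^t\bigl[f(X(s+m),s)-V(s)\bigr]\dd s=\frac1m\int_t^{t+m}V-\frac1m\int_r^{r+m}V-\int_{r+m}^{t+m}\psi_m .
\]
The last integral tends to $\int_r^tg$ as $m\to0$.

If the outer first-order condition holds, it follows that $V(t)-V(r)=\int_r^tg$ whenever $r$ and $t$ are Lebesgue points of $V$. So $V(t)-\int_0^tg$ is a.e.\ constant. Conversely, suppose that $V$ agrees a.e.\ with the continuous function $t\mapsto c+\int_0^tg$. We may substitute this function for $V$ on the right-hand side, which then tends to zero for \emph{all} $r<t$.

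The last sentence of the proposition follows because continuous functions that agree a.e.\ agree everywhere.\qed

\subsection{Proof of Proposition \ref{prop:fail}}\label{app:fail}

(1) Write $z:=x-1/2$. Let $f(1/2,\cdot):=0$, and for $x\ne1/2$ let
\[
f(x,t):=-\frac{|z|\,(t-x)^2}{(t-x)^2+z^4}.
\]
Each $f(x,\cdot)$ is smooth, and $f$ is jointly continuous since $|f|\le|z|$. The rule $X$ is optimal and has $V=g=0$, so the Lebesgue envelope formula holds. For $r<1/2<t$, the substitution $z=|m|^{1/2}u$ gives
\[
\frac1{|m|}\int_r^tf(s+m,s)\,\dd s\to-\int_{-\infty}^\infty\frac{|u|}{1+u^4}\,\dd u<0\quad\text{as }m\to0,
\]
so the outer first-order condition fails.

(2) For $n\ge1$, the set $S_n:=\{x\in[0,1]:nx-\lfloor nx\rfloor<n^{-2}\}$ has measure $n^{-2}$. So the set $N$ of points lying in infinitely many $S_n$ is null. Let $k_n:=n^2\mathbf 1_{S_n\setminus N}$. For each $x$, only finitely many of the numbers $k_n(x)$ are non-zero. The function $x\mapsto\int_0^x(k_n-1)$ takes values in $[0,1/n]$, so the integral of $k_n-1$ over any subinterval of $[0,1]$ is at most $1/n$ in absolute value.

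Take a smooth $\eta\ge0$ that vanishes outside $(-1,1)$ and whose integer translates sum to one. Let $\eta_n(m):=\eta(1/|m|-n)$ for $m\ne0$, and $\eta_n(0):=0$. Each $\eta_n$ is smooth and even, and vanishes for $|m|\le1/(n+1)$. Also $\sum_{n\ge1}\eta_n(m)=1$ for $0<|m|\le1$. Define
\[
f(x,t):=(t-x)\Bigl[1-\sum_{n\ge1}\eta_n(t-x)k_n(x)\Bigr].
\]
For fixed $x$ the sum is finite, so $f(x,\cdot)$ is smooth and equals $t-x$ near $t=x$. Thus $V=0$ and $g=1$ on $(0,1)$, and the envelope formula fails. But for $r<t$ in $(0,1)$ and small $m\ne0$,
\[
\left|\frac1m\int_r^tf(s+m,s)\,\dd s\right|=\left|\sum_{n\ge1}\eta_n(m)\int_{r+m}^{t+m}(k_n-1)\right|\le\sum_{n\ge1}\frac{\eta_n(m)}{n}\le\frac{|m|}{1-|m|},
\]
because $\eta_n(m)\ne0$ requires $n>1/|m|-1$. So the outer first-order condition holds.\qed

\section*{Appendix to the application (\S\ref{sec:app})}

\subsection{Proof of the characterisation theorem}\label{app:char}

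The groupwise first-order condition enters through the following lemma.

\begin{lemma}\label{lem:mono}
Under the standing assumption, let $X$ satisfy the envelope formula. Let $[a,b]\subseteq[0,1]$, $C>0$ and $u:[a,b]\to\R$ be such that
\[
u(r)-u(r')\le C\min\{|G(r,r')|,|G(r',r)|\}\quad\text{for all }r<r'\text{ in }[a,b].
\]
Then $u(a)\le u(b)$.
\end{lemma}

\begin{proof}
Since $V$ is continuous, $G(r,s)\to0$ as $s\to r$. Hence
\[
\limsup_{s\uparrow r}u(s)\le u(r)\ \text{ for }r>a,\qquad u(r)\le\liminf_{s\downarrow r}u(s)\ \text{ for }r<b.
\]
Suppose that $c:=u(a)-u(b)>0$. Define a labelling by
\[
\tau(q):=\sup\{r\in[a,b]:u(r)\ge u(a)-cq\}.
\]
We have $u(\tau(q))\ge u(a)-cq$, either because the supremum is attained or by the first limit inequality. The reverse inequality follows from the second limit inequality if $\tau(q)<b$, and from $u(b)=u(a)-c$ if $\tau(q)=b$. So $u(\tau(q))=u(a)-cq$ for every $q$.

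It follows that $\tau$ is strictly increasing, and that $|G_\tau(p,q)|\ge(c/C)|p-q|$ for all $p\ne q$. For $\eps<c/C$, no group can then have two members, so $G_\tau$ is not negligible. This contradicts the converse envelope theorem.
\end{proof}

\emph{Step 1: single-crossing in quantitative form.} Let $C:=K/k$. Fix $y\lesssim y'$ and $\pi,\pi'\in\R$, and let $\delta(s):=f(y,\pi,s)-f(y',\pi',s)$. I claim that
\begin{equation}\label{eq:SC}
\delta(t)\le C\,\delta(s)^+\quad\text{and}\quad-\delta(s)\le C\,\delta(t)^-\qquad\text{whenever }s\le t.
\end{equation}
For the first inequality, let $\eta:=\delta(s)^+/k$. Type $s$ weakly prefers $(y',\pi'-\eta)$ to $(y,\pi)$. By single-crossing, so does type $t$, whence $\delta(t)\le K\eta$. For the second, take any $\eta>\delta(t)^-/k$. Type $t$ strictly prefers $(y,\pi-\eta)$ to $(y',\pi')$. By the contrapositive of single-crossing, so does type $s$, whence $-\delta(s)<K\eta$.

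\emph{Step 2: the envelope formula implies incentive-compatibility.} Fix a type $t$, and let $u(r):=f(Y(r),\Pi(r),t)$. For $r<r'$, apply Step 1 with $(y,\pi)=X(r)$ and $(y',\pi')=X(r')$. Then
\[
\delta(t)=u(r)-u(r'),\qquad\delta(r)=-G(r',r),\qquad\delta(r')=G(r,r').
\]
By the first inequality in \eqref{eq:SC}, $u$ satisfies the hypothesis of Lemma~\ref{lem:mono} on $[a,t]$ for every $a<t$. By the second, $-u$ satisfies it on $[t,b]$ for every $b>t$. So $u$ is maximised at $t$.

\emph{Step 3: incentive-compatibility implies the envelope formula.} An incentive-compatible $X=(Y,\Pi)$ is optimal when the action set is taken to be its own range. By Corollary~\ref{cor:MS}, it suffices to show that $V$ is continuous at each $t$. Regularity makes $f(y,\cdot,t)$ onto $\R$, so we may choose $\pi_0$ and $\pi_1$ with
\[
f(Y(0),\pi_0,t)=f(Y(1),\pi_1,t)=V(t).
\]
Type $t$ weakly prefers each of these two pairs to $X(s)$, for every $s$. By \eqref{eq:SC}, type $s$ weakly prefers $(Y(1),\pi_1)$ to $X(s)$ if $s>t$, and weakly prefers $(Y(0),\pi_0)$ to $X(s)$ if $s<t$. Together with incentive-compatibility, this gives
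\[
f(Y(t),\Pi(t),s)\le V(s)\le\max\{f(Y(0),\pi_0,s),f(Y(1),\pi_1,s)\}.
\]
Both bounds tend to $V(t)$ as $s\to t$.\qed

\subsection{Proof of Proposition \ref{prop:payoff}}\label{app:payoff}

Let $\gamma:[0,1]\to\Theta$ be a Lipschitz path, and let $f(y,\pi,t):=h(y,\gamma(t))-\pi$. As $s\to t$,
\[
h(y,\gamma(s))=h(y,\gamma(t))+\nabla_\theta h(y,\gamma(t))\cdot[\gamma(s)-\gamma(t)]+o(|s-t|).
\]
So the standing assumption holds, and $f_3(y,\pi,t)$ exists whenever $\gamma'(t)$ does.

If $(Y,\Pi)$ is incentive-compatible, then the rule $(Y\circ\gamma,\Pi\circ\gamma)$ is optimal within its own range, and its value is continuous by equi-continuity. By the necessity lemma and the main theorem, it satisfies the envelope formula. The integrand $\nabla_\theta h(Y(\gamma(t)),\gamma(t))\cdot\gamma'(t)$ does not involve $\Pi$. So the difference between two such payment schedules is constant along $\gamma$, and hence on $\Theta$.\qed

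\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Carbajal, J. C., \& Ely, J. C. (2013). Mechanism design without revenue equivalence. \emph{Journal of Economic Theory}, 148, 104--133.
\item Ene, V. (1998). Characterizations of $VBG\cap(N)$. \emph{Real Analysis Exchange}, 23(2), 611--630.
\item Federer, H. (1969). \emph{Geometric measure theory}. Springer.
\item Fleissner, R. J., \& Foran, J. (1978). A note on differentiable functions. \emph{Proceedings of the American Mathematical Society}, 69, 56.
\item Godefroy, G. (1998). Some remarks on sub-differential calculus. \emph{Revista Matem\'atica Complutense}, 11(2).
\item Gordon, R. A. (1994). \emph{The integrals of Lebesgue, Denjoy, Perron, and Henstock}. American Mathematical Society.
\item Holmstr\"om, B. (1979). Groves' scheme on restricted domains. \emph{Econometrica}, 47(5), 1137--1144.
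\item Liu, S. L. (2026). A comment on `The converse envelope theorem'. arXiv:2612.06463.
\item Milgrom, P. (2004). \emph{Putting auction theory to work}. Cambridge University Press.
\item Milgrom, P., \& Segal, I. (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica}, 70(2), 583--601.
\item N\"oldeke, G., \& Samuelson, L. (2018). The implementation duality. \emph{Econometrica}, 86(4), 1283--1324.
\item Saks, S. (1937). \emph{Theory of the integral} (2nd ed.). Monografie Matematyczne.
\item Serrin, J., \& Varberg, D. E. (1969). A general chain rule for derivatives and the change of variables formula for the Lebesgue integral. \emph{American Mathematical Monthly}, 76(5), 514--520.
\item Sinander, L. (2022). The converse envelope theorem. \emph{Econometrica}, 90(6), 2795--2819.
\item Thomson, B. S. (2016). On VBG functions and the Denjoy--Khintchine integral. \emph{Real Analysis Exchange}, 41(1), 173--226.
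\item Tian, J., \& Hu, J. (2024). (Strong) implementability with transfer. Working paper.
\item Tolstov, G. P. (1961). Parametric differentiation and the narrow Denjoy integral. \emph{Matematicheskii Sbornik}, 53(95), 387--392.
\end{list}

\end{document}
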